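# Multicasting over Finite Additive Channels with Interferences Known to the Transmitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission of a common message to $K$ receivers, each of which observes the input plus its own interference over a finite abelian group. The transmitter knows all the interferences noncausally. For binary interferences, Khisti, Erez, Lapidoth and Wornell found the capacity for $K=2$ and gave bounds that do not meet for $K>2$. We determine the capacity for independent and identically distributed interferences, for every $K$ and every group. It equals their upper bound. For arbitrarily dependent interferences, we give a single-letter condition that is necessary and sufficient for this bound to be tight. The code uses $K$ independent lists and a likelihood encoder, and a Uniform Approximation Lemma shows that the selected indices are nearly independent and uniform for a fixed codebook. The lemma also yields the second-order coding rate and, at high common rates, the capacity region with confidential private messages. A separate converse determines the capacity of the noisy binary channel with two receivers.

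**Index Terms.** Carbon copying, compound channel, Gelfand-Pinsker coding, likelihood encoder, Marton coding, multicast, strong secrecy.

## I. Introduction

A transmitter that knows an additive interference can subtract it. When several receivers want the same message and suffer from different interferences, only a common component can be subtracted. The differences between the interferences reach the receivers whatever the transmitter does. We study how much rate these differences cost and how the cost can be shared among the receivers.

### A. Past Work

Gelfand and Pinsker [1] found the capacity of a single channel whose state is known noncausally to the encoder, and Costa [2] solved the Gaussian case. Steinberg and Shamai [3] gave achievable rates for broadcasting a common message. Khisti, Erez, Lapidoth and Wornell [4] studied additive interference under the name *carbon copying onto dirty paper*. Their Gaussian model was studied further in [5] and is not treated here.

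For the binary model $Y_k=X\oplus S_k$, the capacity with two receivers is $1-\frac12H(S_1\oplus S_2)$ [4, Theorem 1]. For $K>2$ independent and identically distributed (i.i.d.) interferences, [4, Theorem 2] gives

$$
\max\Big\{1-H(S_1),\ 1-\Big(1-\frac1K\Big)H(S_1\oplus S_2)\Big\}\le C\le 1-\frac1K H(S_1\oplus S_2,\dots,S_1\oplus S_K). \tag{1}
$$

These bounds differ in general. As reported in [4], the improved lower bound of [6] does not close the gap. A second gap remains in [4, Section III-A] for two receivers with binary noise. To our knowledge, neither gap has since been closed.

Nair, El Gamal and Chia [7] and Piantanida and Shamai [8] improved the Gelfand-Pinsker scheme for general compound channels. The scheme of [7] combines superposition with Marton coding [9], and it is noted there that it extends to more receivers. Our code has this architecture. The optimal choice of its auxiliary random variables for the channel in (1) was not known.

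Our main tool comes from Goldfeld, Kramer and Permuter [10], who studied broadcast channels with leakage constraints. They select Marton codewords with a likelihood encoder [11], [12], and use a fidelity bound to show that a selected index is nearly uniform given the codebook. We apply this idea to $K$ lists and to the joint law of all the indices.

### B. Model

Receiver $k$ observes $Y_k=X+S_k$ in a finite abelian group $\mathcal G$. Let $D=(S_2-S_1,\dots,S_K-S_1)$. For i.i.d. interferences we prove that

$$
C=\log|\mathcal G|-\frac1KH(D).
$$

Thus the upper bound in (1) is the capacity. The encoder represents the sequence of differences by one entry from each of $K$ independent lists. Each receiver then has to resolve only its own list, which has rate $H(D)/K$.

We obtain four further results:

1. For an arbitrary joint law of the interferences, the formula holds if and only if $D$ can be generated by independent random variables whose entropies satisfy a balance condition.
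2. For i.i.d. interferences, we find the largest number of messages at any fixed error probability, up to a factor polynomial in the blocklength.
3. At high common rates, we find the capacity region with additional private messages. Keeping each private message secret from all the other receivers together costs no rate.
4. For the noisy binary channel with two receivers, the lower bound of [4] is the capacity.

### C. Organization

Section II fixes notation. Section III describes the encoder and states the Uniform Approximation Lemma. Section IV defines the problem and states the results. Section V treats special cases, and Section VI gives a numerical example. Section VII contains the proofs, and Section VIII concludes.

## II. Notations and Preliminary Definitions

### A. Notations

All alphabets are finite and logarithms have base 2. We write $[K]=\{1,\dots,K\}$. For $T\subseteq[K]$ we write $V_T=(V_k)_{k\in T}$, and $V_{-k}$ stands for $V_{[K]\setminus\{k\}}$. Sequences of length $n$ are in boldface. The binary entropy function is $h_b$, we set $a*b=a(1-b)+b(1-a)$, and $\Phi$ is the standard normal distribution function.

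The information density is $\imath(v;d)=\log\frac{Q(d|v)}{Q(d)}$, with $2^{\imath}=0$ when $Q(d|v)=0$. The conditional total correlation of $V=(V_1,\dots,V_K)$ is

$$
\mathsf{TC}(V|W)=\sum_{k}H(V_k|W)-H(V|W).
$$

It is nonnegative, and it vanishes exactly when the $V_k$ are conditionally independent given $W$.

### B. Measures of Distribution Proximity

For probability mass functions (PMFs) $P,Q$ on a set $\mathcal A$, total variation and fidelity are

$$
\|P-Q\|_{\mathsf{TV}}=\frac12\sum_a|P(a)-Q(a)|,\qquad \mathsf F(P,Q)=\sum_a\sqrt{P(a)Q(a)}.
$$

With $\tau=\|P-Q\|_{\mathsf{TV}}$, we use two standard bounds (see [12] and [13], respectively):

$$
\tau\le\sqrt{1-\mathsf F^2(P,Q)}\le\sqrt{2\big(1-\mathsf F(P,Q)\big)}, \tag{2}
$$

$$
|H(P)-H(Q)|\le\tau\log|\mathcal A|+h_b(\tau). \tag{3}
$$

## III. Uniform Approximation Lemma for Several Lists

### A. Independent Lists

Given the message, the $K$ outputs still determine the differences, so their joint entropy is at least $nH(D)$. The receivers, however, lose rate according to the sum of their individual entropies. To attain the upper bound in (1), the outputs must therefore be nearly independent given the message. This suggests drawing each residual from its own list and selecting the indices so that they look independent and uniform.

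### B. Likelihood Encoder

Let $V_1,\dots,V_K$ be independent with $V_k\sim Q_k$. Let $D$ be generated from $V=(V_1,\dots,V_K)$ by a channel $Q_{D|V}$, and let $Q_D$ be its marginal. The codebook consists of mutually independent entries $V_k(j)\sim Q_k$, for $j\in[N_k]$ and $k\in[K]$.

Set $N_T=\prod_{k\in T}N_k$ and $N=N_{[K]}$. For an index tuple $\underline j=(j_1,\dots,j_K)$, let $V(\underline j)=(V_1(j_1),\dots,V_K(j_K))$. For $d$ in the support of $Q_D$, define

$$
Z(d)=\frac1N\sum_{\underline j}2^{\imath(V(\underline j);d)}.
$$

If $Z(d)>0$, the likelihood encoder selects $\underline j$ with probability

$$
P(\underline j|d)=\frac{2^{\imath(V(\underline j);d)}}{N Z(d)}. \tag{4}
$$

If $Z(d)=0$, it *fails* and outputs $\underline 1=(1,\dots,1)$.

### C. Setup and Statement of the Lemma

For a fixed codebook we compare the two PMFs

$$
P(d,\underline j)=Q_D(d)P(\underline j|d),\qquad \Gamma(d,\underline j)=\frac1N\,Q_{D|V}\big(d|V(\underline j)\big).
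$$

The first is induced by the encoder. Under the second, the indices are exactly independent and uniform.

**Lemma 1 (Uniform Approximation).** *For $\gamma>0$, let*

$$
\xi=2^{K-\gamma}+\sum_{\emptyset\ne T\subseteq[K]}\mathbb P\big(\imath(V_T;D)>\log N_T-\gamma\big), \tag{5}
$$

*where $(V,D)\sim Q_1\cdots Q_K\,Q_{D|V}$. On average over the codebook, the encoder fails on an input drawn from $Q_D$ with probability at most $\xi$, and*

$$
\mathbb E\|P-\Gamma\|_{\mathsf{TV}}\le\sqrt{2\xi}. \tag{6}
$$

The proof is in Section VII-A.

**Remark 1 (Relation to Earlier Lemmas).** Lemma 3 of [10] treats one index of a two-list code. Our proof follows its method, which goes back to [12]. As a statement about the marginal of $D$, (6) is a soft-covering lemma for a multiple-access channel [14], [15]. We need the form above because it controls the joint law of the indices and gives a sharp bound on the failure probability.

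## IV. Multicasting with Additive Interferences

### A. Problem Setting

Let $\mathcal G$ be a nontrivial finite abelian group, let $L=\log|\mathcal G|$, and let $K\ge2$. The state $S=(S_1,\dots,S_K)$ has PMF $P_S$ on $\mathcal G^K$ and is i.i.d. over time. Receiver $k$ observes

$$
\mathbf Y_k=\mathbf X+\mathbf S_k. \tag{7}
$$

Define the difference map $\delta(v)=(v_2-v_1,\dots,v_K-v_1)$, applied letter by letter to sequences. Let $D=\delta(S)$, with PMF $P_D$. Every code satisfies $\delta(\mathbf Y_{[K]})=\mathbf D$.

**Definition 1 (Code).** The messages $M_0,M_1,\dots,M_K$ are uniform, mutually independent, and independent of the state. A possibly stochastic encoder maps the messages and the entire state sequence to $\mathbf X$. Decoder $k$ estimates $(M_0,M_k)$ from $\mathbf Y_k$. An error occurs if any decoder is wrong.

**Definition 2 (Capacity Regions).** The region $\mathcal C$ is the closure of the set of rate tuples $(R_0,\dots,R_K)\in\mathbb R_+^{K+1}$ achievable with vanishing average error probability. The region $\mathcal C_{\mathsf s}\subseteq\mathcal C$ is defined with the further requirement

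$$
I(M_k;M_0,M_{-k},\mathbf Y_{-k})\to0,\qquad k\in[K], \tag{8}
$$

where the code is fixed and known to all. The *multicast capacity* $C$ is the largest $R_0$ with $(R_0,0,\dots,0)\in\mathcal C$.

**Definition 3 (Product Representation).** A product PMF $Q=Q_1\times\dots\times Q_K$ on $\mathcal G^K$ is a *product representation* of $D$ if $V\sim Q$ implies $\delta(V)\sim P_D$. Let $\mathcal Q$ be the set of product representations, and define

$$
\mathcal H=\operatorname{conv}\big\{(H(Q_1),\dots,H(Q_K)):Q\in\mathcal Q\big\}.
$$

We call $P_S$ *balanced* if some $\eta\in\mathcal H$ satisfies $\eta_k\ge H(D)/K$ for all $k$.

The set $\mathcal Q$ is compact and may be empty. If the interferences are independent, then $P_S\in\mathcal Q$. Throughout, we write

$$
C^\star=L-\frac1KH(D).
$$

### B. Capacity Results

**Theorem 1 (Inner Bound).** *Let $\eta\in\mathcal H$. Every nonnegative rate tuple satisfying*

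$$
R_0\ge L-\min_k\eta_k, \tag{9a}
$$

$$
KR_0+\sum_{k=1}^KR_k\le KL-H(D) \tag{9b}
$$

*belongs to $\mathcal C_{\mathsf s}$.*

The proof is in Section VII-B. The common message selects a uniformly drawn shift, and the likelihood encoder selects one entry from each list so that the entries have the prescribed differences. Receiver $k$ then observes the shift plus its own entry. Lemma 1 gives both reliability and confidentiality.

**Theorem 2 (Outer Bound).** *For every $P_S$, the following hold.*

1. *Every tuple in $\mathcal C$ satisfies (9b). In particular, $C\le C^\star$.*
2. *If $C=C^\star$, then $P_S$ is balanced.*

Part 1 is the argument of [4] with private messages added. Part 2 is new. Both are proved in Section VII-C. Taking $R_0=C^\star$ and $R_1=\dots=R_K=0$ in Theorem 1 gives an exact criterion.

**Theorem 3 (Capacity – Arbitrary Interferences).** *$C=C^\star$ if and only if $P_S$ is balanced.*

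The criterion always holds in the setting of (1).

**Theorem 4 (Capacity – i.i.d. Interferences).** *If $S_1,\dots,S_K$ are i.i.d., then*

$$
C=L-\frac1KH(S_2-S_1,\dots,S_K-S_1). \tag{10}
$$

*Moreover, among tuples with $R_0\ge L-H(S_1)$, both $\mathcal C$ and $\mathcal C_{\mathsf s}$ consist exactly of those satisfying (9b).*

*Proof:* The vector with all entries $H(S_1)$ lies in $\mathcal H$, and $H(D)\le H(S)=KH(S_1)$. Apply Theorems 1 and 2. ∎

**Remark 2 (Choice of Auxiliaries).** In the notation of superposition Marton coding [7], the optimal choice for independent interferences is as follows. Let $U_0$ be uniform and independent of everything else. Let $V$ be a copy of $S$ that is conditionally independent of $S$ given $D$. Set $U_k=U_0+V_k$ and $X=U_0+V_1-S_1$, so that $Y_k=U_k$. Conditionally independent copies are a familiar device in the study of entropy inequalities [16].

Let $M^\star(n,\epsilon)$ be the largest size of a common message that can be sent with blocklength $n$ and error probability at most $\epsilon$. Let $\sigma^2=\operatorname{Var}\big(-\log P_D(D)\big)$.

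**Theorem 5 (Second-Order Rate).** *Suppose the interferences are independent and $\min_kH(S_k)>H(D)/K$. Then, for every $\epsilon\in(0,1)$,*

$$
\log M^\star(n,\epsilon)=nC^\star-\frac{\sigma\sqrt n}{K}\,\Phi^{-1}(1-\epsilon)+O(\log n). \tag{11}
$$

*The upper bound in (11) holds for every $P_S$.*

The proof is in Section VII-D. The hypothesis holds for all nonconstant i.i.d. interferences. Indeed,

$$
KH(S_1)-H(D)=H(S_1|D)>0, \tag{12}
$$

because, given $D=0$, the variable $S_1$ can take every value in its support.

**Remark 3 (Relation to Source Coding).** Compressing $\mathbf D$ with error probability $\epsilon$ takes $nH(D)+\sigma\sqrt n\,\Phi^{-1}(1-\epsilon)+O(\log n)$ bits [17]. By (11), the multicast loss is a $1/K$ share of this length.

Our last result concerns the noisy binary channel

$$
Y_k=X\oplus S_k\oplus Z_k,\qquad k=1,2. \tag{13}
$$

Here $Z_1,Z_2$ are independent $\mathrm{Ber}(p)$ variables, i.i.d. over time and independent of the message, state and input. The pair $(S_1,S_2)$ is arbitrary, and $a=\mathbb P(S_1\ne S_2)$. The bounds in [4, Section III-A] are

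$$
1-\tfrac12h_b(p)-\tfrac12h_b(p*a)\le C\le1-\tfrac12h_b(p)-\tfrac12h_b(a). \tag{14}
$$

**Theorem 6 (Capacity – Noisy Binary Channel).** *The multicast capacity of (13) is*

$$
C=1-\tfrac12h_b(p)-\tfrac12h_b(p*a).
$$

The converse, given in Section VII-E, does not use Lemma 1.

## V. Special Cases

### A. Two Receivers

For $K=2$, both $(0,D)$ and $(-D,0)$ have product laws with difference $D$. Averaging their entropy vectors shows that every $P_S$ is balanced. Theorem 3 thus recovers [4, Theorem 1].

### B. Exchangeable Interferences

If $P_S$ is invariant under permutations of the receivers, then so is $\mathcal Q$. Averaging one representation over all permutations gives $\eta_k=\frac1K\sum_jH(Q_j)\ge H(D)/K$. Hence $C=C^\star$ if and only if $\mathcal Q\neq\emptyset$.

It is noted in [4] that the bounds (1) extend to exchangeable interferences. In that generality the upper bound can be loose. Take $K=3$ and binary interferences, and let $c=\mathbb E(-1)^{S_1\oplus S_2}$. The law of $D$ is determined by the three pairwise correlations, which all equal $c$. A product representation with biases $b_k=\mathbb E(-1)^{V_k}$ must satisfy $b_1b_2=b_1b_3=b_2b_3=c$. This is solvable exactly when $c\ge0$. Therefore

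$$
C=C^\star\iff\mathbb P(S_1\ne S_2)\le\tfrac12 .
$$

### C. Independent Binary Interferences

Let $K\ge3$, and let $S_k\sim\mathrm{Ber}(q_k)$ be independent with $q_k\neq\frac12$. Put $\beta_k=1-2q_k$. Every product representation satisfies $b_jb_k=\beta_j\beta_k$ for $j\ne k$. Using three distinct indices gives $b_k^2=\beta_k^2$, so $\mathcal H$ is the single point $(h_b(q_k))_{k\in[K]}$. Therefore

$$
C=C^\star\iff\min_kh_b(q_k)\ge H(D)/K .
$$

### D. Causal State Information

For two receivers, causal knowledge of the state suffices [4]. This is no longer true for $K\ge3$ and i.i.d. $\mathrm{Ber}(q)$ interferences with $0<q<\frac12$.

With a causal encoder, the difference at time $i$ is independent of $M_0$ and of all earlier outputs. Conditioning on these variables and using the chain rule gives

$$
\sum_kH(\mathbf Y_k|M_0)\ge n\mu,\qquad \mu=\min_{V:\ \delta(V)\sim P_D}\sum_kH(V_k).
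$$

By Fano's inequality, the causal capacity is at most $1-\mu/K$. Now $\sum_kH(V_k)=H(D)+H(V|\delta(V))+\mathsf{TC}(V)$. If $\mu=H(D)$, a minimizer would be a product representation with $\sum_kH(V_k)=H(D)$. By Section V-C and (12), no such representation exists. The causal capacity is therefore strictly less than $C$.

## VI. Example

For i.i.d. $\mathrm{Ber}(q)$ interferences, each value of $D$ corresponds to a complementary pair of state vectors. Formula (10) becomes

$$
C=1+\frac1{2K}\sum_{w=0}^K\binom Kw\pi_w\log\pi_w,\qquad \pi_w=q^w(1-q)^{K-w}+q^{K-w}(1-q)^w .
$$

Table I compares this with the lower bound in (1) for $K=3$. The last column gives the largest total confidential rate when $R_0=1-h_b(q)$, the common rate obtained by ignoring the interference. By Theorem 4, this total is $3h_b(q)-H(D)$.

**Table I.** Rates for three receivers, in bits per channel use.

| $q$ | Lower bound in (1) | Capacity | Total confidential rate |
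|---|---|---|---|
| 0.05 | 0.7136 | 0.7278 | 0.0426 |
| 0.10 | 0.5466 | 0.5769 | 0.1376 |
| 0.15 | 0.4539 | 0.4780 | 0.2635 |
| 0.25 | 0.3637 | 0.3733 | 0.5536 |

For the noisy channel with independent $\mathrm{Ber}(0.1)$ interferences and $p=0.05$, the upper bound in (14) is $0.5168$. Theorem 6 gives $C=0.4842$.

## VII. Proofs

### A. Proof of Lemma 1

We have $\Gamma(d,\underline j)=Q_D(d)Z(d)P(\underline j|d)$, including when $Z(d)=0$. Hence

$$
\mathsf F(P,\Gamma)=\sum_dQ_D(d)\sqrt{Z(d)}. \tag{15}
$$

Let $\mathbb E_0$ denote expectation when $D\sim Q_D$ is independent of the codebook. Let $\mathbb E_1$ denote expectation when $D$ is instead generated from $V(\underline1)$ through $Q_{D|V}$. Write $Z=Z(D)$, and note that $Z>0$ almost surely in the second experiment. For $\alpha\in\{\frac12,1\}$,

$$
\begin{aligned}
\mathbb E_0\big[Z^{1-\alpha}\mathbb 1_{\{Z>0\}}\big]
&\overset{(a)}=\mathbb E_0\big[2^{\imath(V(\underline1);D)}Z^{-\alpha}\mathbb 1_{\{Z>0\}}\big]\\
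&\overset{(b)}=\mathbb E_1\big[Z^{-\alpha}\big]\\
&\overset{(c)}\ge\mathbb E_1\Big[\big(\mathbb E_1[Z\,|\,V(\underline1),D]\big)^{-\alpha}\Big],
\end{aligned} \tag{16}
$$

where:

(a) expands one factor $Z$ and uses the symmetry of the index tuples;

(b) is a change of measure;

(c) is Jensen's inequality for $z\mapsto z^{-\alpha}$.

Fix a tuple $\underline j$ and let $T=\{k:j_k=1\}$. Its entries outside $T$ are independent of $(V(\underline1),D)$ and have law $\prod_{k\notin T}Q_k$. Since the $V_k$ are independent, averaging over these entries gives

$$
\mathbb E_1\big[2^{\imath(V(\underline j);D)}\,\big|\,V(\underline1),D\big]=2^{\imath(V_T(\underline1);D)}.
$$

At most $N/N_T$ tuples have a given set $T$, and the case $T=\emptyset$ contributes at most 1 to $Z$ in conditional mean. Thus

$$
\mathbb E_1[Z\,|\,V(\underline1),D]\le\Lambda:=1+\sum_{T\ne\emptyset}\frac{2^{\imath(V_T(\underline1);D)}}{N_T}.
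$$

We have $1-\Lambda^{-\alpha}\le\min\{1,\Lambda-1\}$. If none of the events in (5) occurs, then $\Lambda-1\le2^{K-\gamma}$. The left side of (16) is therefore at least $1-\xi$.

For $\alpha=1$, this bounds the failure probability. For $\alpha=\frac12$, (15) gives $\mathbb E\,\mathsf F(P,\Gamma)\ge1-\xi$. Then (6) follows from (2) and the concavity of the square root. ∎

### B. Proof of Theorem 1

Write $\eta$ as a finite convex combination of entropy vectors of representations $Q^{(t)}\in\mathcal Q$, with weights $\theta_t$. Assign $n\theta_t+O(1)$ time positions to $Q^{(t)}$. This defines a law of $\mathbf V=(\mathbf V_1,\dots,\mathbf V_K)$ that is a product over both time and receivers, with $\delta(\mathbf V)\sim P_D^n$ exactly. Let $Q_k^{(n)}$ be the law of $\mathbf V_k$, and let

$$
\Delta=\sum_k\eta_k-H(D).
$$

Then $H(\mathbf V|\delta(\mathbf V))=n\Delta+O(1)$. Any one $\mathbf V_k$ together with $\delta(\mathbf V)$ determines $\mathbf V$. Hence, for every nonempty $T$,

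$$
I\big(\mathbf V_T;\delta(\mathbf V)\big)=n\Big(\sum_{k\in T}\eta_k-\Delta\Big)+O(1). \tag{17}
$$

In particular, $\eta_k\ge\Delta$ for all $k$.

**List Rates:** Set $r_k=L-R_0-R_k$. By (9a), $\eta_k-r_k\ge0$. By (9b), $\sum_k(\eta_k-r_k)\le\Delta$. Together these give

$$
\sum_{k\in T}r_k\ge\sum_{k\in T}\eta_k-\Delta\qquad\text{for all nonempty }T. \tag{18}
$$

In particular, $r_k\ge0$.

Fix $\epsilon>0$ smaller than half of every positive rate $R_j$. Let $|\mathcal M_j|=2^{n(R_j-2\epsilon)}$ if $R_j>0$, and $|\mathcal M_j|=1$ otherwise. Let $N_k=2^{n(r_k+\epsilon)}$. Rounding these numbers up changes the bounds below by constant factors only.

**Codebook:** Draw the following entries independently:

- a shift $\mathbf c(m_0)$, uniform on $\mathcal G^n$, for each $m_0\in\mathcal M_0$;
- an entry $\mathbf v_k(m_k,j)\sim Q_k^{(n)}$, for each $k\in[K]$, $m_k\in\mathcal M_k$ and $j\in[N_k]$.

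**Encoder:** Given the messages and the state, compute $\mathbf D=\delta(\mathbf S)$. Apply the likelihood encoder (4), for the deterministic channel $\delta$, to the lists $\{\mathbf v_k(M_k,j)\}_{j\in[N_k]}$. Call its output $(J_1,\dots,J_K)$, and transmit

$$
\mathbf X=\mathbf c(M_0)+\mathbf v_1(M_1,J_1)-\mathbf S_1 .
$$

Unless the encoder fails, the selected entries have differences $\mathbf D$. In that case

$$
\mathbf Y_k=\mathbf c(M_0)+\mathbf v_k(M_k,J_k)\qquad\text{for every }k. \tag{19}
$$

**Decoder $k$:** Output the unique pair $(m_0,m_k)$ for which $\mathbf Y_k=\mathbf c(m_0)+\mathbf v_k(m_k,j)$ for some $j$. If there is no unique pair, output a fixed one.

**Induced and Ideal Distributions:** For a fixed codebook, let $P$ be the induced law of the messages, indices, state, input and outputs. Define a second law $\Gamma$ as follows. The messages and indices are independent and uniform, $\mathbf D$ is the difference of the selected entries, and $\mathbf S$ is drawn from $P_{S|D}^n$. The input and outputs are formed as above. Under $\Gamma$, (19) always holds.

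Both laws use the same conditional law of the remaining variables given the messages, the indices and $\mathbf D$. Their total variation is thus the average, over the messages, of the total variation in Lemma 1.

Apply the lemma with $\gamma=n\epsilon/2$. Each information density in (5) is a sum of $n$ independent, uniformly bounded terms, with mean (17). By (18), its threshold exceeds this mean by at least $n\epsilon/2-O(1)$. Hoeffding's inequality shows that $\xi$ is exponentially small in $n$, and hence so is $\mathbb E\|P-\Gamma\|_{\mathsf{TV}}$.

**Average Error Probability Analysis:** We work under $\Gamma$ and average over the codebook. The true pair always passes the test of decoder $k$, so only two kinds of error remain.

First, a pair with $m_0\ne M_0$ may pass. This requires $R_0>0$. Since $\mathbf c(m_0)$ is uniform and independent of $\mathbf Y_k$ and the lists, this event has probability at most

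$$
|\mathcal M_0||\mathcal M_k|N_k2^{-nL}\le2^{-n\epsilon}.
$$

Second, a pair $(M_0,m_k)$ with $m_k\ne M_k$ may pass. This requires $R_k>0$, and some entry $\mathbf v_k(m_k,j)$ must equal the selected entry. By (9a),

$$
|\mathcal M_k|N_k=2^{n(L-R_0-\epsilon)}\le2^{n(\eta_k-\epsilon)}.
$$

Under $\Gamma$ the indices are independent of the codebook. The probability of this event is therefore at most

$$
\mathbb P\Big(Q_k^{(n)}(\mathbf V_k)>2^{-n(\eta_k-\epsilon/2)}\Big)+2^{-n\epsilon/2},
$$

which is exponentially small by Hoeffding's inequality.

Consequently, there is a codebook for which $\|P-\Gamma\|_{\mathsf{TV}}$ and the error probability under $\Gamma$ are both exponentially small. Fix this codebook. Its error probability under $P$ is exponentially small as well.

**Leakage Analysis:** Under $\Gamma$, (19) shows that $(M_0,M_{-k},\mathbf Y_{-k})$ is a function of $(M_0,M_{-k},J_{-k})$. It is therefore independent of $M_k$, and the leakage in (8) is zero under $\Gamma$. This leakage is a combination of three entropies on alphabets of size $2^{O(n)}$. Since the total variation is exponentially small, (3) shows that the leakage under $P$ tends to zero. Letting $\epsilon\to0$ completes the proof. ∎

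### C. Proof of Theorem 2

**Part 1:** Let $M$ denote all the messages. By Fano's inequality,

$$
n(R_0+R_k)-o(n)\le I(M_0,M_k;\mathbf Y_k)\le nL-H(\mathbf Y_k|M). \tag{20}
$$

The outputs determine $\mathbf D$, which is independent of $M$. Hence

$$
\sum_kH(\mathbf Y_k|M)\ge H(\mathbf Y_{[K]}|M)\ge nH(D). \tag{21}
$$

Summing (20) over $k$ and applying (21) gives (9b).

**Part 2:** Suppose $C=C^\star$. Take codes with a common message $M$ only, whose rates tend to $C^\star$ and whose error probabilities vanish. By (20), there are positive numbers $\epsilon_n\to0$ with $H(\mathbf Y_k|M)\le n(H(D)/K+\epsilon_n)$ for all $k$. Combining this with (21) gives

$$
\mathsf{TC}(\mathbf Y_{[K]}|M)\le nK\epsilon_n,\qquad H(\mathbf Y_k|M)\ge n\Big(\frac{H(D)}K-K\epsilon_n\Big). \tag{22}
$$

We extract a single-letter law by conditioning on a small random set of positions. This is a form of wringing [18], in the randomized version used in [19].

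Let $Y(i)\in\mathcal G^K$ be the vector of outputs at time $i$, with components $Y_k(i)$, and let $D(i)=\delta(Y(i))$. Set $\ell=\lceil n\sqrt{\epsilon_n}\rceil$, so that $\ell/n\to0$. Let $\Pi$ be a uniform permutation of $[n]$ and let $J$ be uniform on $[\ell]$, independent of each other and of everything else. Define

$$
A=\{\Pi(1),\dots,\Pi(J-1)\},\qquad W=\big(M,\Pi,J,Y(A)\big),\qquad V=Y(\Pi(J)).
$$

We establish three properties of $(W,V)$.

*Step 1: The components of $V$ are nearly independent given $W$.* Fix a permutation $\pi$, and let $A_j=\{\pi(1),\dots,\pi(j-1)\}$. Then

$$
\begin{aligned}
\mathsf{TC}(\mathbf Y_{[K]}|M)
&\overset{(a)}=\sum_{j=1}^n\Big[\sum_kH\big(Y_k(\pi(j))\big|M,Y_k(A_j)\big)-H\big(Y(\pi(j))\big|M,Y(A_j)\big)\Big]\\
&\overset{(b)}\ge\sum_{j=1}^n\mathsf{TC}\big(Y(\pi(j))\big|M,Y(A_j)\big),
\end{aligned}
$$

where (a) is the chain rule and (b) holds because conditioning does not increase entropy. All terms in the last sum are nonnegative. Keeping the first $\ell$ terms, averaging over $\pi$ and using (22) gives

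$$
\mathsf{TC}(V|W)\le nK\epsilon_n/\ell\le K\sqrt{\epsilon_n}. \tag{23}
$$

*Step 2: The difference $\delta(V)$ is nearly independent of $W$.* The variable $\delta(V)$ has law $P_D$ and is independent of $(M,\Pi,J)$. For a fixed set $A$ with $|A|<\ell$, the variables $D(i)$, $i\notin A$, are independent given $M$. Thus

$$
\sum_{i\notin A}I\big(D(i);Y(A)\big|M\big)\le I\big(D(A^c);Y(A)\big|M\big)\le\ell KL .
$$

Given $A$, the position $\Pi(J)$ is uniform on $A^c$. Therefore

$$
I\big(\delta(V);W\big)\le\frac{\ell KL}{n-\ell}\to0. \tag{24}
$$

*Step 3: Each component retains enough entropy.* For a fixed set $A$ as above,

$$
\sum_{i\notin A}H\big(Y_k(i)\big|M,Y(A)\big)\ge H\big(\mathbf Y_k\big|M,Y(A)\big)\ge H(\mathbf Y_k|M)-\ell KL .
$$

The sum has at most $n$ terms. Averaging and using (22) gives

$$
H(V_k|W)\ge\frac{H(D)}K-K\epsilon_n-\frac{\ell KL}n. \tag{25}
$$

*Passage to the limit.* Regard $\rho=P_{V|W}(\cdot|W)$ as a random point of the compact simplex of PMFs on $\mathcal G^K$. Let $\delta_*\rho$ be the law of the difference under $\rho$, and define

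$$
\varphi(\rho)=\mathsf{TC}(\rho)+\|\delta_*\rho-P_D\|_{\mathsf{TV}}.
$$

This function is continuous and nonnegative, and its zero set is $\mathcal Q$. By (23), (24) and Pinsker's inequality, $\mathbb E\varphi(\rho)\to0$.

Along a subsequence, the law of $\rho$ converges weakly to a probability measure $\nu$. Since $\int\varphi\,d\nu=0$, this measure is supported on $\mathcal Q$. Let $\rho_k$ be the $k$th marginal of $\rho$ and set $\eta_k=\int H(\rho_k)\,d\nu$. The vector $\eta$ is an average of points of a compact set whose convex hull is $\mathcal H$, so $\eta\in\mathcal H$. By (25) and the continuity of entropy, $\eta_k\ge H(D)/K$ for every $k$. Hence $P_S$ is balanced. ∎

### D. Proof of Theorem 5

Let $\jmath(\mathbf D)=-\log P_D^n(\mathbf D)$. If $\sigma>0$, the Berry-Esseen theorem gives a constant $B$ such that

$$
\Big|\mathbb P\big(\jmath(\mathbf D)\le nH(D)+z\sigma\sqrt n\big)-\Phi(z)\Big|\le\frac B{\sqrt n}\qquad\text{for all }z\in\mathbb R. \tag{26}
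$$

If $\sigma=0$, then $\jmath(\mathbf D)=nH(D)$ almost surely. This identity replaces (26) in both parts below.

**Converse:** Consider a code with message set $\mathcal M$ and error probability at most $\epsilon$. Let $\mathcal A_k(m)\subseteq\mathcal G^n$ be the set on which decoder $k$ outputs $m$. For each $k$ these sets are disjoint. By Markov's inequality and the union bound, all but a fraction $K/n$ of the messages satisfy

$$
|\mathcal A_k(m)|\le n2^{nL}/|\mathcal M|\qquad\text{for every }k.
$$

If such a message is decoded correctly by all receivers, then $\mathbf D$ lies in $\delta(\mathcal A_1(m)\times\dots\times\mathcal A_K(m))$. This set has at most $b=(n2^{nL}/|\mathcal M|)^K$ elements.

Any set of at most $b$ elements has $P_D^n$-probability at most $\mathbb P(\jmath(\mathbf D)\le\log(nb))+1/n$. Since $\mathbf D$ is independent of the message,

$$
1-\epsilon\le\frac{K+1}n+\mathbb P\big(\jmath(\mathbf D)\le\log(nb)\big).
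$$

By (26), $\log(nb)\ge nH(D)+\sigma\sqrt n\,\Phi^{-1}(1-\epsilon)-O(1)$. Substituting the value of $b$ gives the upper bound in (11). No assumption on $P_S$ was used.

**Achievability:** Use the code of Section VII-B with $Q=P_S$ and no private messages. Let $z_n=\Phi^{-1}\big(1-\epsilon+(B+1)/\sqrt n\big)$, with $B=0$ if $\sigma=0$. Give every list the size

$$
N_0=\Big\lceil2^{(nH(D)+z_n\sigma\sqrt n+\log n)/K}\Big\rceil,
$$

and take $|\mathcal M|=\lfloor2^{nL}/(nN_0)\rfloor$. Apply Lemma 1 with $\gamma=\log n$.

For $T=[K]$, the difference is a function of $\mathbf V$, so $\imath(\mathbf V;\mathbf D)=\jmath(\mathbf D)$. By (26), the corresponding term of (5) is at most $\epsilon-1/\sqrt n$.

For a nonempty proper subset $T$, the single-letter form of (17) gives

$$
\frac{|T|}KH(D)-I(S_T;D)=\sum_{k\notin T}\Big(H(S_k)-\frac{H(D)}K\Big)>0 .
$$

By Hoeffding's inequality, these terms of (5) are exponentially small. The encoder therefore fails with probability at most $\epsilon-1/\sqrt n+O(1/n)$.

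If the encoder does not fail, (19) holds. The shifts of the other messages are uniform and independent of the outputs and the lists. The probability that a wrong message passes some decoder's test is thus at most $K|\mathcal M|N_02^{-nL}\le K/n$.

For large $n$, the total error probability averaged over the codebook is at most $\epsilon$, so some codebook achieves it. Finally, $z_n=\Phi^{-1}(1-\epsilon)+O(1/\sqrt n)$, which shows that $\log|\mathcal M|$ equals the right side of (11). ∎

### E. Proof of Theorem 6

The lower bound in (14) is achieved in [4] by cancelling each receiver's interference in half of the positions. For the converse we compare two channels. The passage from one letter to $n$ letters below is the standard argument for the more-capable order [20].

**Lemma 2 (Two Noisy Words and Their Sum).** *Let $(\mathbf V_1,\mathbf V_2)$ be binary $n$-sequences with an arbitrary joint law. Let $\mathbf Z_1,\mathbf Z_2,\mathbf Z$ be i.i.d. $\mathrm{Ber}(p)$ sequences, independent of each other and of $(\mathbf V_1,\mathbf V_2)$. Then*

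$$
I(\mathbf V_1,\mathbf V_2;\mathbf V_1\oplus\mathbf Z_1,\mathbf V_2\oplus\mathbf Z_2)\ge I(\mathbf V_1,\mathbf V_2;\mathbf V_1\oplus\mathbf V_2\oplus\mathbf Z). \tag{27}
$$

*Proof:* Let $n=1$ and $t=\mathbb P(V_1\ne V_2)$. The right side of (27) is $h_b(p*t)-h_b(p)$.

The law of $(V_1,V_2)$ is a mixture of laws that put mass $1-t$ on one point of $\{00,11\}$ and mass $t$ on one point of $\{01,10\}$. The two points always differ in exactly one coordinate. For each such law the other coordinate is constant, so the left side of (27) equals $h_b(p*t)-h_b(p)$. Mutual information is concave in the input law, which proves the case $n=1$.

For general $n$, replace the first channel by the second, one position at a time. Let $O_i$ be the output at the current position and let $O_{-i}$ collect the other outputs. Since the channels are memoryless,

$$
I(\mathbf V_1,\mathbf V_2;O_i,O_{-i})=I(\mathbf V_1,\mathbf V_2;O_{-i})+I(V_{1,i},V_{2,i};O_i|O_{-i}).
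$$

The replacement leaves the first term unchanged. By the case $n=1$, applied for each value of $O_{-i}$, it does not increase the second term. ∎

Now set $\mathbf V_k=\mathbf X\oplus\mathbf S_k$. For every value of the message $M$, the sequence $\mathbf V_1\oplus\mathbf V_2=\mathbf S_1\oplus\mathbf S_2$ is i.i.d. $\mathrm{Ber}(a)$. Hence

$$
\begin{aligned}
2nR-o(n)&\overset{(a)}\le2n-H(\mathbf Y_1,\mathbf Y_2|M)\\
&\overset{(b)}=2n-2nh_b(p)-I(\mathbf V_1,\mathbf V_2;\mathbf Y_1,\mathbf Y_2|M)\\
&\overset{(c)}\le2n-2nh_b(p)-n\big(h_b(p*a)-h_b(p)\big),
\end{aligned}
$$

where:

(a) uses Fano's inequality for each receiver and the subadditivity of entropy;

(b) holds because the noises are independent of each other and of $(M,\mathbf V_1,\mathbf V_2)$;

(c) applies Lemma 2 for each value of $M$.

Dividing by $2n$ proves the converse. ∎

## VIII. Summary and Concluding Remarks

We closed both gaps that [4] left for the binary model. For $K$ receivers with i.i.d. interferences, the upper bound of [4] is the capacity, and the same formula holds over every finite abelian group. For two receivers with noise, the lower bound of [4] is the capacity.

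The first result rests on a likelihood encoder over independent lists. The near uniformity of its indices also keeps private messages confidential, and the one-shot form of Lemma 1 gives the second-order rate. For general interference laws, the balance condition says exactly when the differences can be shared equally among the receivers without loss.

When the balance condition fails, we have shown that $C<C^\star$ but have not determined $C$. We have also not determined the capacity of the noisy channel with three or more receivers, or the region with private messages at common rates below (9a).
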